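\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\p}[1]{\mathcal{#1}}
\newcommand{\s}[1]{\mathbf{#1}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\id}{id}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}

\title[Asymptotics of positive binomial sums]{Foata's fundamental transformation and the asymptotics of positive binomial sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Garrabrant and Pak showed that diagonals of $\N$-rational functions, positive binomial sums and counting functions of irrational tilings form the same class of sequences. They conjectured that, on residue classes, every such sequence is asymptotic to $A\lambda^n n^\alpha(\log n)^\beta$ with $\alpha\in\frac12\Z$. We prove that asymptotics of this form always exist, disprove the restriction on $\alpha$, and find all triples $(\lambda,\alpha,\beta)$ that occur. Apart from polynomial growth, $\lambda$ is an arbitrary real algebraic number greater than $1$, $\alpha$ is an arbitrary dyadic rational, and $\beta$ is an arbitrary non-negative integer. The proof starts from the correspondence between paths and ordered sequences due to Foata and Konvalinka.
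\end{abstract}

\maketitle

\section{Introduction}

A counting formula without subtraction restricts the growth of the sequence it describes. The oldest result of this kind concerns $\N$-rational series, the generating functions of regular languages. By a theorem of Berstel, their coefficients behave like $A\lambda^n n^\alpha$ on suitable residue classes, whereas the coefficients of a general rational series may oscillate with no period; see \cite{br}. For context-free grammars, Banderier and Drmota \cite{bd} proved that the exponent $\alpha$ must be a dyadic rational, and they began the study of the possible growth rates $\lambda$.

\medskip

Diagonals extend rational series in another direction, and are usually transcendental. Bostan, Lairez and Salvy \cite{bls} identified diagonals of rational functions with multiple binomial sums. The subtraction-free theory is due to Garrabrant and Pak \cite{gp}: diagonals of $\N$-rational functions are the binomial sums without signs, and they are also the sequences that count tilings of a strip by tiles with irrational side lengths. The Delannoy and Ap\'ery numbers are typical members of this class. The theory of $G$-functions shows that the exponent $\alpha$ of any diagonal is rational \cite{gar}, and it is proved in \cite{gp} that subexponential growth in the subtraction-free class is polynomial. Garrabrant and Pak conjectured \cite[Conjecture 4.5]{gp} that every sequence in their class satisfies
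$$f(n)\sim A\,\lambda^n\, n^\alpha(\log n)^\beta$$
on the residue classes modulo some integer, with $\lambda$ algebraic, $\beta\in\N$ and $\alpha\in\frac12\Z$.

\medskip

Our main result (Theorem \ref{main}) settles this conjecture and replaces it by a complete classification. It has the following components:
\begin{itemize}
 \item the exponent $\alpha$ is always a dyadic rational (Section \ref{exponent});
 \item oscillations are always periodic, so asymptotics of the conjectured form exist (Section \ref{period});
 \item every real algebraic number $\lambda>1$ is a growth rate (Section \ref{rates});
 \item every dyadic $\alpha$ occurs, with every such $\lambda$ and every $\beta\in\N$ (Section \ref{converse}).
\end{itemize}
In particular, the conjecture is false as stated. Our simplest counterexample is the diagonal of $1/\bigl((1-xz(1+y)^2)(1-xy^2(1+z)^2)\bigr)$, which is
\begin{equation}\label{quarter}
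 \sum_{j=0}^{\lfloor n/2\rfloor}\binom{2n-2j}{n}\binom{2j}{j}\ \sim\ \frac{4^n}{\sqrt2\,\Gamma(3/4)\,n^{1/4}}.
\end{equation}
As a by-product, we determine the growth rates of unambiguous context-free languages (Corollary \ref{cfl}).

\medskip

The starting point is Foata's first fundamental transformation \cite{foata}, in the form for unbalanced sequences given by Konvalinka \cite{kon}; see also \cite{kp}. If the steps of a path are sorted by starting height, and two steps with the same starting height are never exchanged, then the path can be recovered. In \cite{kon} this is used to prove determinantal identities. We use it to turn a path counting problem into a sum of products of multinomial probabilities, whose size can be found by linear algebra.

\section{Notation and the main theorem}\label{notation}

Let $\N=\{0,1,2,\ldots\}$. The \emph{$\N$-rational series} in commuting variables $x_1,\ldots,x_d$ form the smallest set that contains $0,1,x_1,\ldots,x_d$ and is closed under sums, products, and the operation $R\mapsto 1/(1-R)$ for $R$ without constant term. An \emph{$\N$-diagonal} is a sequence $f(n)=[x_1^n\cdots x_d^n]\,R$, where $R$ is $\N$-rational and $d\geq1$ is arbitrary.

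\medskip

A \emph{positive binomial sum} is a sequence
$$\sum_{\s v}\ \prod_{i=1}^l\binom{a_i(\s v,n)}{b_i(\s v,n)}.$$
Here $a_i,b_i$ are affine functions with integer coefficients, $\s v$ runs over the integer vectors with $0\le b_i\le a_i$ for all $i$, and the sum is assumed to be finite for each $n$. By \cite[Theorems 1.2, 1.3 and 4.1]{gp}, the $\N$-diagonals are exactly the finite sums of positive binomial sums. The factors $\binom a0$ and $\binom 0b$ impose the conditions $a\ge0$ and $b=0$, so affine inequalities and equations may be added freely. It follows that $\N$-diagonals are closed under termwise sums and products, under passing to $f(qn+r)$, and under interlacing finitely many sequences.

\medskip

Take a finite set $E$ of letters, partitioned into non-empty \emph{blocks} $E_1,\ldots,E_m$. An \emph{ordered sequence} is a word in $E_1$, followed by a word in $E_2$, and so on. Its \emph{type} is the vector $\s k=(k_e)\in\N^E$ that records how often each letter appears. Define linear forms on $\R^E$ by
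$$s_i(\s k)=\sum_{e\in E_i}k_e,\qquad s(\s k)=\sum_{e\in E}k_e.$$
The number of ordered sequences of type $\s k$ is $M(\s k)=\prod_i s_i(\s k)!\big/\prod_e k_e!$.

\medskip

Now choose integer vectors $\s v_e$, $e\in E$, and $\s c$, all of the same length, and put
$$\p K_n=\Bigl\{\s k\in\N^E\colon s(\s k)=n,\ \sum_e k_e\s v_e=\s c\Bigr\},\qquad Z=\Bigl\{\s z\in\R^E\colon \sum_e z_e\s v_e=\s 0\Bigr\}.$$
We call
$$h(n)=\sum_{\s k\in\p K_n}M(\s k)$$
an \emph{ordered sum}. It is a positive binomial sum. We say that it is \emph{recurrent} if $E\ne\varnothing$ and $Z$ contains a vector with all coordinates positive. Since $Z$ is a rational subspace, $\Lambda=Z\cap\Z^E$ is a lattice of full rank in $Z$, and the positive vector can be taken from $\Lambda$.

\begin{exm}\label{ex1}
Let $E_1=\{1,2\}$ and $E_2=\{3,4\}$, with the equations $k_3=k_4$ and $k_1-k_2=2k_3$. The solution $(3,1,1,1)$ shows that this ordered sum is recurrent. The set $\p K_{2n}$ consists of the vectors $(n,n-2j,j,j)$, so $h(2n)$ is the left-hand side of \eqref{quarter}.
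\end{exm}

A rational number is \emph{dyadic} if its denominator is a power of $2$. Call a triple $(\lambda,\alpha,\beta)$ \emph{allowed} if either
\begin{itemize}
 \item $\lambda=1$, $\alpha\in\N$ and $\beta=0$, or
 \item $\lambda>1$ is a real algebraic number, $\alpha$ is dyadic and $\beta\in\N$.
\end{itemize}

\begin{thm}\label{main}\
\begin{enumerate}
 \item For every $\N$-diagonal $f$ there is an integer $q\ge1$ such that, on each residue class modulo $q$, either $f$ is eventually zero or
 \begin{equation}\label{asy}
  f(n)\sim A\,\lambda^n\,n^\alpha(\log n)^\beta,
 \end{equation}
 where $A>0$ and the allowed triple $(\lambda,\alpha,\beta)$ may depend on the class.
 \item For every allowed triple there are an $\N$-diagonal $f$ and a constant $A>0$ such that \eqref{asy} holds as $n\to\infty$ through all integers.
\end{enumerate}
\end{thm}

Part (1) is proved in Sections \ref{paths}--\ref{period}, and part (2) in Sections \ref{rates} and \ref{converse}.

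\section{From paths to ordered sequences}\label{paths}

As in \cite{kon}, a \emph{step} has a starting height and an ending height, and a \emph{path} is a sequence of steps in which each step starts at the height where the previous one ends. In addition, each of our steps has one of the colors $1,\ldots,d$, and distinct steps may have the same heights and color. The weight of a path is the product of the variables $x_j$ indexed by the colors of its steps. By the Kleene--Sch\"utzenberger theorem \cite[Chapter 1]{br}, every $\N$-rational series is a finite sum of series, each of which is the total weight of all paths from a fixed height to a fixed height over a finite set of steps.

\medskip

The transformation in \cite{kon} turns an ordered sequence into a concatenation of several paths. To select the sequences that give a single path we use last exits, a device from the BEST theorem \cite{best}; compare also Whittle's formula \cite{whittle}.

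\begin{prop}\label{reduce}
Let $f$ be the diagonal of an $\N$-rational series in $d$ variables. There are finitely many recurrent ordered sums $h_j$ and integers $b_j$ such that $f(n)=\sum_j h_j(dn-b_j)$ for all large $n$.
\end{prop}

\begin{proof}
We may assume that $f(n)$ counts the paths of length $dn$ from a height $u$ to a height $w$ in which all colors appear equally often. For such a path, let $U$ be the set of heights it visits, and for $i\in U\setminus\{w\}$ let $t_i$ be its last step starting at $i$. The last visit to the ending height of $t_i$ is later than the last visit to $i$. Hence, following the steps $t_i$ from any height in $U$, we arrive at $w$. There are finitely many choices of $U$ and $(t_i)$ with this property, and we fix one.

Sort the steps of the path by starting height, keeping the order of the steps with equal starting heights. For $i\ne w$ the group of steps starting at $i$ ends with $t_i$; delete this last step. We get an ordered sequence in the steps with both heights in $U$, with blocks given by the starting heights. Together with the $t_i$, it satisfies two conditions:
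\begin{enumerate}
 \item[(a)] for each $i\in U$, the number of steps starting at $i$ minus the number of steps ending at $i$ is $\delta_{iu}-\delta_{iw}$;
 \item[(b)] all colors appear equally often.
\end{enumerate}

Conversely, take such an ordered sequence and put each $t_i$ back at the end of its group. Start at $u$, and always take the leftmost unused step that starts at the current height. By (a), we can get stuck only at $w$. At that moment, equally many unused steps start and end at each height, and none starts at $w$. Suppose that an unused step starts at $i$. Then $t_i$ is unused, so an unused step starts at the ending height of $t_i$. Repeating this leads to $w$, a contradiction. Thus the path uses all the steps, visits exactly the heights in $U$, and has last exits $t_i$. The two constructions are inverse to each other. Conditions (a) and (b) are affine equations for the type, so $f$ is a finite sum of ordered sums evaluated at $dn-|U|+1$.

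It remains to reduce an arbitrary ordered sum to recurrent ones. Let $E'$ be the union of the supports of the non-negative vectors in $Z$. These vectors form the recession cone of the polyhedron $\{\s k\ge\s 0\colon\sum k_e\s v_e=\s c\}$, if it is non-empty, so the coordinates outside $E'$ are bounded on it. Hence there are finitely many possibilities for the subword formed by the letters outside $E'$. Fix this subword. If it has $a_i$ letters from $E_i$, they cut the $i$-th part of the ordered sequence into $a_i+1$ words in $E_i\cap E'$. The sequences with this subword are therefore counted, up to a shift in length, by an ordered sum that has $a_i+1$ copies of each non-empty $E_i\cap E'$ as blocks, the same vectors $\s v_e$, and a new vector $\s c$. If $E'$ is empty, it is eventually zero. Otherwise it is recurrent: take a non-negative vector in $Z$ with support $E'$, and divide each coordinate equally among the copies of the letter.
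\end{proof}

\begin{exm}
Write $a_{ij}$ for a step from $i$ to $j$. Sorting the path $a_{11}a_{12}a_{22}a_{21}a_{11}a_{12}a_{22}$ gives $a_{11}a_{12}a_{11}a_{12}\cdot a_{22}a_{21}a_{22}$. Here $t_1=a_{12}$, and the ordered sequence is $a_{11}a_{12}a_{11}\cdot a_{22}a_{21}a_{22}$.
\end{exm}

\section{The exponent}\label{exponent}

In this section and the next, $h$ is a recurrent ordered sum that is not identically zero. We first remove its exponential growth by the change of measure familiar from large deviations. We write $\s p^{\s k}=\prod_e p_e^{k_e}$.

\begin{lemma}\label{tilt}
There are positive numbers $\lambda$, $\kappa$ and $p_e$, $e\in E$, and a non-zero vector $\s z^*\ge\s 0$ in $Z$, such that
\begin{itemize}
 \item $\sum_{e\in E_i}p_e\le1$ for all $i$;
 \item $z^*_e=p_e\,s_i(\s z^*)$ for all $i$ and $e\in E_i$;
 \item $\s p^{\s k}=\kappa\lambda^{-n}$ for all $n$ and $\s k\in\p K_n$.
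\end{itemize}
\end{lemma}

\begin{proof}
On the real span of the $\s v_e$, consider the convex functions $\Phi_i(\xi)=\sum_{e\in E_i}\exp\langle\xi,\s v_e\rangle$. For $\xi\ne\s 0$ the numbers $\langle\xi,\s v_e\rangle$ are not all zero, and by recurrence a positive combination of them vanishes, so one of them is positive. Therefore $\max_i\Phi_i$ tends to infinity with $\xi$, and it attains its minimum $\lambda>0$ at some $\xi$. At this point a convex combination $\sum_i\mu_i\nabla\Phi_i(\xi)$ vanishes, where $\mu_i=0$ unless $\Phi_i(\xi)=\lambda$. Put $p_e=\lambda^{-1}\exp\langle\xi,\s v_e\rangle$, $\kappa=\exp\langle\xi,\s c\rangle$, and $z^*_e=\mu_ip_e$ for $e\in E_i$. Then $\s z^*\in Z$ and $s_i(\s z^*)=\mu_i$, and all three properties follow.
\end{proof}

Define
$$w(\s k)=M(\s k)\,\s p^{\s k},\qquad u(n)=\sum_{\s k\in\p K_n}w(\s k)=\kappa\,\lambda^{-n}h(n).$$
For $e\in E_i$, let $\delta_e$ be the linear form $\delta_e(\s k)=k_e-p_es_i(\s k)$. Put $\gamma_i=(|E_i|-1)/2$ and $W(\s k)=\prod_i(1+s_i(\s k))^{-\gamma_i}$. Say that $\s k\in\N^E$ is \emph{$B$-typical} if
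$$|\delta_e(\s k)|\le B\sqrt{1+s_i(\s k)}\qquad\text{for all $i$ and $e\in E_i$}.$$

\begin{lemma}\label{local}
There are positive constants $C$ and $c_B$ such that
\begin{enumerate}
 \item $w(\s k)\le C\,W(\s k)$ for all $\s k$;
 \item $w(\s k)\ge c_B\,W(\s k)$ if $\s k$ is $B$-typical;
 \item $w(\s k)\le2\exp(-2B^2)$ if $\s k$ is not $B$-typical.
\end{enumerate}
\end{lemma}

\begin{proof}
The weight $w(\s k)$ is a product over the blocks. Make $s_i(\s k)$ independent trials, each of which yields the letter $e\in E_i$ with probability $p_e$, and no letter with the remaining probability. The $i$-th factor is the probability that each $e$ appears $k_e$ times. So (3) follows from Hoeffding's inequality. For a block with $\sum_{e\in E_i}p_e=1$, the bounds in (1) and (2) follow from the local limit theorem for the multinomial distribution. For a block with $\sum_{e\in E_i}p_e<1$, the factor is exponentially small in $s_i$, which gives (1). For such a block, $\sum_{e\in E_i}\delta_e$ is a positive multiple of $s_i$, so $s_i$ is bounded on $B$-typical vectors, which gives (2).
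\end{proof}

We call $\s k\in\p K_n$ \emph{typical} if it is $(\log n)$-typical. Since $|\p K_n|\le(n+1)^{|E|}$, part (3) shows that
\begin{equation}\label{typical}
 u(n)=\sum_{\s k\in\p K_n\text{ typical}}w(\s k)+O(n^{-D})\qquad\text{for every }D.
\end{equation}

The blocks of a typical vector can have very different sizes. We describe them by a vector $\theta\in[0,1]^m$, thinking of $s_i$ as being about $n^{\theta_i}$. Given $\theta$, assign an \emph{order} to each member of the family of forms $s$, $s_i$, $\delta_e$:
$$\ord s=0,\qquad \ord s_i=\theta_i,\qquad \ord\delta_e=\theta_i/2\quad\text{for }e\in E_i.$$
The form $s$ has order $0$ because it is constant on $\p K_n$. A \emph{basis} is a subfamily whose restrictions to $Z$ form a basis of the dual space of $Z$. Bases exist, because the $s_i$ and $\delta_e$ determine a vector. Let $\Omega(\theta)$ be the smallest sum of the orders in a basis, and put
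$$\phi(\theta)=\Omega(\theta)-\sum_i\gamma_i\theta_i.$$

For $\tau>0$, let $Z_\tau$ be the subspace of $Z$ on which all the forms $s_i$ and $\delta_e$ of order less than $\tau$ vanish. The form $s$ is not required to vanish. Call $\theta$ \emph{admissible} if $\max_i\theta_i=1$ and, for each non-zero $\tau\in\{\theta_1,\ldots,\theta_m\}$, there is a vector
\begin{equation}\label{adm}
 \s z^\tau\in Z_\tau\quad\text{with}\quad s_i(\s z^\tau)>0\ \text{ whenever }\ \theta_i=\tau.
\end{equation}
Admissible vectors exist: take $\theta_i=1$ if $s_i(\s z^*)>0$ and $\theta_i=0$ otherwise, with $\s z^1=\s z^*$. Define
\begin{equation}\label{alpha}
 \alpha=\sup\{\phi(\theta)\colon\theta\text{ admissible}\}.
\end{equation}

\begin{exm}
In Example \ref{ex1} we have $\lambda=2$ and $p_e=1/2$. On the plane $Z$, the forms satisfy $\delta_1=-\delta_2=s_2/2$ and $\delta_3=\delta_4=0$. If $\theta_2>\theta_1/2$, then $s_2$ vanishes on $Z_{\theta_2}$. The admissible vectors are $(1,\theta_2)$ with $0\le\theta_2\le1/2$. For these, the basis $\{s,s_2\}$ is optimal and $\phi(\theta)=(\theta_2-1)/2$. Thus $\alpha=-1/4$.
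\end{exm}

\begin{lemma}\label{dyadic}
The number $\alpha$ is dyadic.
\end{lemma}

\begin{proof}
Partition $[0,1]^m$ according to the relations $<$, $=$, $>$ among the numbers
\begin{equation}\label{list}
 0,\ 1,\ \theta_1,\ldots,\theta_m,\ \theta_1/2,\ldots,\theta_m/2.
\end{equation}
We get finitely many cells, each a relatively open convex polytope. Admissibility depends only on the cell. An optimal basis can be found by the greedy algorithm, so one basis is optimal on a whole cell, and there $\phi$ is a linear form with coefficients in $\frac12\Z$. Hence $\alpha$ is the value of such a form at a vertex $\theta$ of the closure of a cell.

Suppose that some coordinates of $\theta$ lie outside $\{0,1,\frac12,\frac14,\ldots\}$. Multiply all these coordinates by $1+\varepsilon$. For small $\varepsilon$ of either sign, this preserves every equality and every strict inequality among the numbers \eqref{list}. The new points lie in the closure of the same cell, so $\theta$ is not a vertex. Therefore all the $\theta_i$ are dyadic, and so is $\alpha$.
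\end{proof}

The next two lemmas show that $\alpha$ is the true exponent.

\begin{lemma}\label{upper}
We have $u(n)\le n^{\alpha+o(1)}$.
\end{lemma}

\begin{proof}
Suppose that $u(n)\ge n^{\alpha+\varepsilon}$ for some $\varepsilon>0$ and infinitely many $n$. Group the typical vectors in $\p K_n$ by the values $\lfloor\log_2(1+s_i(\s k))\rfloor$, $1\le i\le m$. There are $O(\log^m n)$ groups, so by \eqref{typical} one group $G_n$ has total weight at least $n^{\alpha+\varepsilon-o(1)}$. Passing to a subsequence, we find $\theta\in[0,1]^m$ with $\max\theta_i=1$ such that, uniformly on $G_n$,
\begin{equation}\label{sizes}
 1+s_i(\s k)=n^{\theta_i+o(1)},\qquad|\delta_e(\s k)|\le n^{\theta_i/2+o(1)}\quad\text{for }e\in E_i.
\end{equation}

We claim that $\theta$ is admissible. Fix a vector $\s k^0$ in some $\p K_{n_0}$ and a non-zero $\tau\in\{\theta_1,\ldots,\theta_m\}$. For $\s k\in G_n$, the vector $\s y=\s k-\s k^0$ lies in $Z$. Its distance from $Z_\tau$ is at most a constant times the largest value $|\ell(\s y)|$ of a form $\ell$ defining $Z_\tau$. By \eqref{sizes}, this distance is $O(n^{\tau'})$ for some $\tau'<\tau$. On the other hand, $s_i(\s y)=n^{\tau+o(1)}$ whenever $\theta_i=\tau$. So for large $n$, the point of $Z_\tau$ nearest to $\s y$ satisfies \eqref{adm}.

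Now fix $\s k'\in G_n$. The differences $\s k-\s k'$, $\s k\in G_n$, lie in $\Lambda$. They satisfy $|\ell(\s k-\s k')|\le n^{\ord\ell+o(1)}$ for every form $\ell$ in the family, including $s$. The inequalities belonging to an optimal basis define a parallelepiped in $Z$. All orders are non-negative, so a bounded neighborhood of it has volume $n^{\Omega(\theta)+o(1)}$. Hence $|G_n|\le n^{\Omega(\theta)+o(1)}$. By Lemma \ref{local}(1), the weight of $G_n$ is at most $n^{\phi(\theta)+o(1)}\le n^{\alpha+o(1)}$, a contradiction.
\end{proof}

\begin{lemma}\label{lower}
Let $q\ge1$, let $h(n_0)>0$, and let $\theta$ be admissible. There is $c>0$ such that $u(n)\ge c\,n^{\phi(\theta)}$ for infinitely many $n\equiv n_0\pmod q$.
\end{lemma}

\begin{proof}
Choose $D$ so that every point of $Z$ is within distance $D$ of $q\Lambda$ in the maximum norm. Take a vector in $\p K_{n_0}$, and add a positive vector of $q\Lambda$ to get a vector $\s k^0$ with all coordinates at least $D+1$. Fix vectors $\s z^\tau$ as in \eqref{adm}, and fix $0<\varepsilon<1/2$ such that $2\varepsilon<s_i(\s z^{\theta_i})$ whenever $\theta_i>0$. For a large real $x$, put
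$$\s y=\sum_\tau x^\tau\s z^\tau,\qquad\Pi=\{\s z\in Z\colon|\ell(\s z)|\le\varepsilon x^{\ord\ell}\text{ for all forms $\ell$ in the family}\}.$$
All constants below are independent of $x$.

On $Z$, each form $\ell$ in the family is a combination of those members of an optimal basis whose order is at most $\ord\ell$; otherwise an exchange would give a better basis. So $\Pi$ contains a fixed dilate of the parallelepiped defined by this basis, and its volume is at least a positive constant times $x^{\Omega(\theta)}$. Consequently, there are at least $c_1x^{\Omega(\theta)}$ points of $q\Lambda$ within distance $D$ of $\s y+\Pi$, for some $c_1>0$. Let $\s k$ be the sum of $\s k^0$ and one of these points. We examine its blocks, using that $s_i$ and $\delta_e$ vanish on $\s z^\tau$ when their order is less than $\tau$.
\begin{itemize}
 \item Let $\theta_i=0$ and $e\in E_i$. Then $y_e=0$, and $|z_e|\le2\varepsilon$ on $\Pi$. So $k_e$ is non-negative and bounded.
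 \item Let $\theta_i>0$ and $e\in E_i$. Then $s_i(\s y)\sim s_i(\s z^{\theta_i})x^{\theta_i}$ and $\delta_e(\s y)=O(x^{\theta_i/2})$. So $s_i(\s k)$ lies between two positive multiples of $x^{\theta_i}$, and $\delta_e(\s k)=O(x^{\theta_i/2})$. In particular, $k_e>0$ for large $x$.
\end{itemize}
Thus $\s k\in\p K_n$ for $n=s(\s k)\equiv n_0\pmod q$, and $\s k$ is $B$-typical for a constant $B$. By Lemma \ref{local}(2), the total weight of these vectors is at least $c_2x^{\phi(\theta)}$, with $c_2>0$. Finally, $s(\s k)=s(\s y)+O(1)$ takes a bounded number of values, all between two positive multiples of $x$. One of these values carries a fixed fraction of the weight.
\end{proof}

\section{Periodicity and the proof of Theorem \ref{main}(1)}\label{period}

The following lemma is in the spirit of Kesten's ratio limit theorem \cite{kesten}.

\begin{lemma}\label{ratio}
There is an integer $q\ge1$ such that
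$$u(n+q)\ge(1-o(1))\,u(n)-O(n^{-D})\qquad\text{for every }D.$$
\end{lemma}

\begin{proof}
Let $\s y^1,\ldots,\s y^l\in\N^E$ be non-zero generators of the rational cone of non-negative vectors in $Z$, scaled so that all the $s(\s y^a)$ have the same value $q$. Define
$$\chi_a(\s x)=\frac{\s x^{\s y^a}}{\s x^{\s y^1}+\cdots+\s x^{\s y^l}}.$$
These functions are homogeneous of degree $0$, and their sum is $1$. The denominator is positive on the compact set $\Sigma=\{\s z\in Z\colon\s z\ge\s 0,\ s(\s z)=1\}$, since the support of each $\s z\in\Sigma$ contains the support of a generator. By compactness, the distance from $\s k/n$ to $\Sigma$ tends to zero uniformly for $\s k\in\p K_n$. Hence $\chi_a$ is defined on $\p K_n$ for large $n$, and $\chi_a(\s k+\s y^a)=\chi_a(\s k)+o(1)$ uniformly.

Fix $\varepsilon>0$, and let $\s k\in\p K_n$ be typical with $\chi_a(\s k)\ge\varepsilon$. Then $k_e/n$ is bounded away from zero for each $e$ in the support of $\s y^a$. Increasing such a coordinate $k_e$, $e\in E_i$, by one multiplies $w(\s k)$ by
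$$\frac{p_e(s_i(\s k)+1)}{k_e+1}=1+\frac{p_e-1-\delta_e(\s k)}{k_e+1}=1+o(1).$$
After $q$ such increments we get $w(\s k+\s y^a)=(1+o(1))w(\s k)$. Therefore, for large $n$,
$$\chi_a(\s k+\s y^a)\,w(\s k+\s y^a)\ge(\chi_a(\s k)-\varepsilon)\,w(\s k).$$
This also holds, trivially, when $\chi_a(\s k)<\varepsilon$. For each $a$, the map $\s k\mapsto\s k+\s y^a$ is an injection from $\p K_n$ to $\p K_{n+q}$. So
$$u(n+q)=\sum_{a=1}^l\ \sum_{\s k'\in\p K_{n+q}}\chi_a(\s k')w(\s k')\ \ge\ (1-l\varepsilon)\sum_{\s k\in\p K_n\text{ typical}}w(\s k),$$
and the lemma follows from \eqref{typical}.
\end{proof}

We need one known result on diagonals. A diagonal of a rational function is $D$-finite \cite{lip}, and if its coefficients are integers, it is a $G$-function. By the theorem of Andr\'e, Chudnovsky and Katz, its minimal differential equation then has only regular singular points, with rational exponents. Singularity analysis gives the following; see \cite{gar} and \cite[\S\S VI.5 and VII.9]{fs}.

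\begin{thm}\label{gfun}
Let $g$ be an integer sequence that is the diagonal of a rational power series and is not eventually zero. Then
$$g(j)=\mu^j\,j^{\alpha'}(\log j)^\beta\bigl(T(j)+o(1)\bigr),$$
where $\mu>0$ is algebraic, $\alpha'\in\Q$, $\beta\in\N$, and $T(j)=\sum_\omega c_\omega\omega^j$ is a non-empty finite sum over distinct complex numbers $\omega$ of modulus $1$, with $c_\omega\ne0$.
\end{thm}

This is quoted in \cite[Theorem 4.3]{gp} with a factor that is constant on residue classes. In general $T$ need not be periodic, even for a positive sequence such as $3\cdot5^n+(3+4i)^n+(3-4i)^n$. Lemma \ref{ratio} rules out this behavior for ordered sums.

\begin{proof}[Proof of Theorem \ref{main}(1)]
First consider the recurrent ordered sum $h$. Take $q$ from Lemma \ref{ratio}, and a residue class that contains some $n_0$ with $h(n_0)>0$. By Lemmas \ref{upper} and \ref{lower}, the upper limit of $\log u(n)/\log n$ along this class is $\alpha$. Apply Theorem \ref{gfun} to $g(j)=h(qj+n_0)$. The sequence $T$ is bounded and does not tend to zero, so $\mu=\lambda^q$ and $\alpha'=\alpha$. In particular, $\lambda$ is algebraic. After multiplying $T$ by a positive constant, we have
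$$a_j:=\frac{u(qj+n_0)}{j^\alpha(\log j)^\beta}=T(j)+o(1).$$
The sequence $a_j$ is bounded, so the differences $a_{j+1}-a_j$ have Ces\`aro mean zero. By Lemma \ref{ratio}, their negative parts tend to zero. Hence $|a_{j+1}-a_j|$ also has Ces\`aro mean zero. But the Ces\`aro mean of $(a_{j+1}-a_j)\omega^{-j}$ is $c_\omega(\omega-1)$. Therefore only $\omega=1$ occurs in $T$, and $T$ is a positive constant. This proves \eqref{asy} for $h$ on the class, and $\alpha$ is dyadic by Lemma \ref{dyadic}.

We have $\lambda\ge1$, since $h$ takes integer values. Suppose that $\lambda=1$. If some block had two letters, then $M(\s k^0+j\s z)$ would grow exponentially in $j$ for $\s k^0\in\p K_{n_0}$ and a positive $\s z\in\Lambda$. So all blocks are singletons, and $h(n)=|\p K_n|$ counts the non-negative integer solutions of a linear system. This is a quasi-polynomial for large $n$ \cite[\S I.3]{stanley}, so $\alpha\in\N$ and $\beta=0$, as was already shown in \cite[Theorem 4.2]{gp}. Thus the triple is allowed in all cases.

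For a general $\N$-diagonal, use Proposition \ref{reduce} and take a common multiple of the periods of the $h_j$. On each residue class, each summand $h_j(dn-b_j)$ is eventually zero or satisfies \eqref{asy} with an allowed triple. The leading constants are positive, so the sum is eventually zero or satisfies \eqref{asy} with the lexicographically largest of these triples.
\end{proof}

\section{Growth rates}\label{rates}

The growth rate of an $\N$-rational series in one variable is an algebraic integer that is at least as large as the moduli of its conjugates. Both restrictions disappear already for constant terms of powers of a Laurent polynomial in one variable. The use of lattice points deep inside a cone in the next proof is modeled on Lind's construction of matrices with a given Perron eigenvalue \cite{lind}.

\begin{thm}\label{minimum}
Let $K\subset\R$ be a number field, and let $\mu\in K$, $\mu>1$. There is a real number $\rho>0$ with the following properties.
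\begin{enumerate}
 \item For some integer $N\ge1$ there is $P\in\N[x,x^{-1}]$, with positive coefficients at $x^{-1}$, $1$ and $x$, such that $P(\rho)=\mu^N$ and $P'(\rho)=0$.
 \item For every positive $\gamma\in K$ there is $Q\in\N[x,x^{-1}]$ such that $Q(\rho)$ is a positive integer multiple of $\gamma$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\nu=[K:\Q]$, and let $\p O$ be the ring of integers of $K$. The letter $\sigma$ runs over the $\nu$ complex embeddings of $K$, and $\id$ is the given real one.

\medskip

\emph{Step 1: the choice of $\rho$.} Take an integer $b\ge2$ such that $\mu$ is a unit of $\p O[1/b]$. The numbers $\eta/b^k$ with $\eta\in1+b\p O$ and $k\ge1$ are dense in $K\otimes\R$. So we can choose such a number $\rho=\eta/b^k$ for which the $\sigma(\rho)$ are distinct and
$$0<\rho<1,\qquad|\sigma(\rho)+2|<1\quad\text{for }\sigma\ne\id.$$
Let $\p A=K[\epsilon]/(\epsilon^2)$ and $X=\rho(1+\epsilon)$. For a Laurent polynomial $P$ with rational coefficients,
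\begin{equation}\label{jet}
 P(X)=P(\rho)+\rho P'(\rho)\epsilon.
\end{equation}
Since $\rho$ has degree $\nu$, the elements $1,X,\ldots,X^{2\nu-1}$ form a basis of $\p A$ over $\Q$.

We claim that $\mu^N\in\Z[X]$ for arbitrarily large $N$. Put $Y=b^kX=\eta(1+\epsilon)$, and let $\chi\in\Z[x]$ be the minimal polynomial of $\eta$. Then $\chi(Y)^2=0$, so $\chi(0)^2\in b\,\Z[X]$. Up to sign, $\chi(0)$ is the norm of $\eta$, so $\chi(0)^2\equiv1\pmod b$. Hence $1/b\in\Z[X]$. The group $\Z[Y]$ has finite index $I$ in $\p O+\p O\epsilon$, and therefore $I\p O[1/b]\subseteq\Z[X]$. As $\mu$ is a unit in the finite ring $\p O[1/b]/(I)$, infinitely many of its positive powers lie in $1+I\p O[1/b]$. This proves the claim.

\medskip

\emph{Step 2: a cone.} Give the real algebra $\p A_\R=\p A\otimes_\Q\R$ the submultiplicative norm $\|y+z\epsilon\|=\max_\sigma(|\sigma(y)|+|\sigma(z)|)$. Let $\pi_0\in K\otimes\R$ be the idempotent that equals $1$ at $\id$ and $0$ at the other embeddings, and let $\pi_1=1-\pi_0$.

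We claim that $\pi_0$ is an interior point of the convex cone generated by the $X^j$, $j\in\Z$. Otherwise there is a non-zero real linear form $\psi$ with $\psi(X^j)\ge0$ for all $j$ and $\psi(\pi_0)\le0$. We can write
$$\psi(X^j)=\sum_\sigma(a_\sigma+b_\sigma j)\,\sigma(\rho)^j,\qquad\psi(\pi_0)=a_{\id}.$$
Suppose that $(a_\sigma,b_\sigma)\ne(0,0)$ for some $\sigma\ne\id$. Then the poles of smallest modulus of $\sum_{j\ge0}\psi(X^j)t^j$ are among the $1/\sigma(\rho)$ with $\sigma\ne\id$. None of these is a positive real number, which contradicts Pringsheim's theorem. Thus $\psi(X^j)=(a_{\id}+b_{\id}j)\rho^j$. This is non-negative for all $j\in\Z$, and $a_{\id}\le0$, so $a_{\id}=b_{\id}=0$. Hence $\psi=0$, a contradiction.

It follows that, for some $D\ge2\nu$, the point $\pi_0$ is interior to the cone generated by the $X^j$ with $|j|\le D$. So $\pi_0=\sum_{|j|\le D}c_jX^j$ with real $c_j>0$. Let $\p L$ be the group generated by these $X^j$. It is a lattice of full rank in $\p A_\R$. Let $\p S\subset\p L$ be the set of combinations of these $X^j$ with positive integer coefficients. For every $C$ there is $\tau(C)>0$ such that, for real $\tau$,
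\begin{equation}\label{deep}
 y\in\p L,\quad\|y-\tau\pi_0\|\le C,\quad\tau\ge\tau(C)\qquad\Longrightarrow\qquad y\in\p S.
\end{equation}
Indeed, $y-\sum\lfloor\tau c_j\rfloor X^j$ lies in a finite subset of $\p L$ that depends only on $C$. It is therefore a combination of the $X^j$, $|j|\le D$, with bounded integer coefficients.

\medskip

\emph{Step 3: an expansion in base $X$.} The lattice $\p L'=\p L\cap X^{-1}\p L$ has full rank. Choose $C_0>0$ so that every point of $\p A_\R$ is within distance $C_0$ of $\p L'$. Put
$$C_1=C_0\|X\|,\qquad\tau=\tau(C_0+C_1),\qquad\p L_j=\p L+X\p L+\cdots+X^j\p L.$$

Take $a\in K\cap\Z[X]$. We construct elements $r_J,r_{J-1},\ldots,r_0$ such that
\begin{equation}\label{inv}
 r_j\in\p L_j,\qquad\|\pi_1X^{-j}r_j\|\le C_1.
\end{equation}
Since $\pi_1X^{-J}\to0$, we can start with $r_J=a$ for a large $J$. Given $r_j$ with $j\ge1$, write $r_j=r'+X^jy$, where $r'\in\p L_{j-1}$ and $y\in\p L$. Choose $d_j\in y+\p L'$ within distance $C_0$ of $\tau\pi_0+\pi_1X^{-j}r_j$, and put $r_{j-1}=r_j-X^jd_j$. Then $r_{j-1}=r'+X^{j-1}\cdot X(y-d_j)$ lies in $\p L_{j-1}$, and
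$$\|\pi_1X^{1-j}r_{j-1}\|\le\|X\|\cdot\|\pi_1(X^{-j}r_j-d_j)\|\le C_1.$$
So \eqref{inv} is preserved. Moreover, $d_j\in\p S$ by \eqref{deep}, and $\|d_j\|\le\tau+C_0+C_1$.

We arrive at $a=r_0+\sum_{j=1}^JX^jd_j$. The element $\pi_0a$ is $\pi_0$ times the real number $a$, and
$$\|r_0-\pi_0a\|\le C_1+(\tau+C_0+C_1)\sum_{j\ge1}(1+j)\rho^j.$$
This bound is finite and independent of $a$. By \eqref{deep}, $r_0\in\p S$ as soon as the real number $a$ is large enough. In that case $a=P(X)$ for some $P\in\N[x,x^{-1}]$ with positive coefficients at $x^{-1}$, $1$ and $x$. By \eqref{jet}, $P(\rho)=a$ and $P'(\rho)=0$.

For (1), take $a=\mu^N$ with a large $N$ from Step 1. For (2), note that $\Z[X]$ spans $\p A$ over $\Q$, so it contains arbitrarily large integer multiples of $\gamma$.
\end{proof}

With $P$ as in (1), the coefficients of $P(\rho x)/P(\rho)$ form a probability distribution on $\Z$ with mean zero whose support contains $-1,0,1$. Write $\ct$ for the constant term. By the local limit theorem, there is $A>0$ such that
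\begin{equation}\label{ct}
 \ct(P^nQ)\sim A\,Q(\rho)\,\mu^{Nn}\,n^{-1/2}\qquad\text{for every non-zero }Q\in\N[x,x^{-1}].
\end{equation}
The left-hand side is a finite sum of ordered sums with one block, so it is an $\N$-diagonal.

\medskip

The \emph{growth rate} of a language with $a_n$ words of length $n$ is $\limsup a_n^{1/n}$.

\begin{cor}\label{cfl}
The growth rates of infinite unambiguous context-free languages are exactly the real algebraic numbers $\mu\ge1$.
\end{cor}

\begin{proof}
Such a language has an algebraic generating function by the Chomsky--Sch\"utzenberger theorem, so its growth rate is algebraic and at least $1$. The value $1$ is clearly attained. For $\mu>1$, take $P$ and $N$ from Theorem \ref{minimum}, and an alphabet with $[x^j]P$ letters of value $j$ for each $j$. Take the words of total value zero, and repeat each letter $N$ times. The resulting language is recognized by a deterministic one-counter automaton, so it is unambiguous and context-free. Its growth rate is $\mu$ by \eqref{ct}.
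\end{proof}

\section{Proof of Theorem \ref{main}(2)}\label{converse}

In Example \ref{ex1}, the fluctuations of the first block determine the size of the second. We now iterate this. For $r\ge1$, define the positive binomial sum
$$f_r(n)=\sum_{n_1+\cdots+n_r=n}\binom{2n_1}{n_1+n_2}\binom{2n_2}{n_2+n_3}\cdots\binom{2n_{r-1}}{n_{r-1}+n_r}\binom{2n_r}{n_r}.$$
Its generating function involves nested square roots, which are also the source of the dyadic exponents in \cite{bd}.

\begin{prop}\label{tower}
For every $r\ge1$ there is $A_r>0$ such that $f_r(n)\sim A_r\,4^n\,n^{-1/2^r}$. For $r=2$ this is \eqref{quarter}.
\end{prop}

\begin{proof}
We use the classical identity
$$\sum_{n\ge j}\binom{2n}{n+j}t^n=\frac{U(t)^j}{\sqrt{1-4t}},\qquad U(t)=\frac{1-\sqrt{1-4t}}{1+\sqrt{1-4t}}=t+2t^2+5t^3+\cdots.$$
Put $t_1=t$ and $t_{i+1}=t\,U(t_i)$. Summing over $n_1,\ldots,n_r$ in this order gives
$$F_r(t):=\sum_nf_r(n)t^n=\prod_{i=1}^r\frac1{\sqrt{1-4t_i}}.$$
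The series $U$ has positive coefficients and $U(1/4)=1$. So if $|t|\le1/4$ and $t\ne1/4$, then $|t_i|<1/4$ for all $i\ge2$. Hence $1/4$ is the only singularity of the algebraic function $F_r$ in the closed disc $|t|\le1/4$. As $t\to1/4$, induction gives $1-4t_{i+1}\sim2\sqrt{1-4t_i}$. Thus $\sqrt{1-4t_i}$ is asymptotic to a positive multiple of $(1-4t)^{1/2^i}$, and
$$F_r(t)\sim B_r(1-4t)^{-1+1/2^r},\qquad B_r>0,\quad B_2=1/\sqrt2.$$
Singularity analysis \cite[Chapter VI]{fs} gives the result, with $A_r=B_r/\Gamma(1-2^{-r})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
If $\lambda=1$, take $f(n)=n^\alpha$. Let $\lambda>1$. For the logarithms we use the $\N$-diagonal
$$L(n)=\sum_{j=1}^n\binom{2j}j^2\,16^{n-j}\sim\frac1\pi\,16^n\log n$$
from \cite[Example 4.4]{gp}. Write $\alpha+\frac12=a-b/2^r$ with $a,b\in\N$ and $r\ge1$, and put $G=4^{b+2\beta}$. By Proposition \ref{tower}, the $\N$-diagonal $g(n)=n^af_r(n)^bL(n)^\beta$ is asymptotic to a positive multiple of $G^nn^{\alpha+1/2}(\log n)^\beta$.

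Choose $N_0$ with $\lambda^{N_0}>G$. Apply Theorem \ref{minimum} to $K=\Q(\lambda)$ and $\mu=\lambda^{N_0}/G$, obtaining $\rho$, $N$ and $P$, and put $q=N_0N$. By part (2) of that theorem, there are a positive integer $C$ and $Q_0,\ldots,Q_{q-1}\in\N[x,x^{-1}]$ with $Q_i(\rho)=C\lambda^i$. Define an $\N$-diagonal by interlacing:
$$f(qn+i)=g(Nn)\,\ct(P^nQ_i),\qquad0\le i<q.$$
Since $(G\mu)^N=\lambda^q$, formula \eqref{ct} gives $f(qn+i)\sim A'\lambda^{qn+i}n^\alpha(\log n)^\beta$, with $A'>0$ independent of $i$. This is \eqref{asy} with $A=A'q^{-\alpha}$.
\end{proof}

\section{Final remarks}

Theorem \ref{main} gives a test for the non-existence of a formula without signs. The number of Gessel excursions of length $2n$ is $16^n(5/6)_n(1/2)_n/\bigl((5/3)_n(2)_n\bigr)$, where $(a)_n$ is the rising factorial \cite{kkz}. Its exponent is $-7/3$, so it is not an $\N$-diagonal. The sequence $(1/9)_n(4/9)_n(5/9)_n/\bigl((1/3)_n\,n!^2\bigr)$ is the standard test case for Christol's conjecture on diagonals, and it is known not to be a constant term sequence \cite{bsy}. Its exponent is $-11/9$, so no rescaling of it by a factor $C^n$, $C>0$, is an $\N$-diagonal.

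\medskip

The theory of $G$-functions enters only through Theorem \ref{gfun}. Sections \ref{paths} and \ref{exponent} show by elementary means that $\limsup\log(f(n)\lambda^{-n})/\log n$ is dyadic for every $\N$-diagonal $f$ that is not eventually zero, where $\lambda=\limsup f(n)^{1/n}$.

\medskip

Formula \eqref{alpha} expresses $\alpha$ through finitely many linear programs. We have no such formula for $\beta$. It is natural to ask whether $\beta$ equals the dimension of the set of admissible $\theta$ with $\phi(\theta)=\alpha$. We also do not know which constants $A$ occur in \eqref{asy}; the examples in \cite[\S4.4]{gp} show that they include many values of hypergeometric functions.

\end{document}
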